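\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ufv}{\mathsf{uf}}
\newcommand{\fv}{\mathsf{f}}
\newcommand{\frz}{\mathfrak{f}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ini}{\mathsf{in}}
\DeclareMathOperator{\supp}{\mathsf{supp}}

\begin{document}

\title{Freezing cluster monomials via the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

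\begin{abstract}
We give a short proof of Qin's theorem that freezing operators take
localized (quantum) cluster monomials to localized (quantum) cluster
monomials. It covers all skew-symmetrizable seeds, treats the classical
and quantum cases together, and rests on the Laurent phenomenon alone.
We do not assume that $F$-polynomials have constant term $1$; this is
recovered along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ02}, and their
quantum versions \cite{BZ05}, are built from a seed by mutating at its
unfrozen vertices. Forbidding some of these mutations produces another
cluster algebra. Qin introduced freezing operators to carry distinguished
elements from the first algebra to the second, and used them to construct
analogs of dual canonical bases \cite{Qin24a}. In \cite{Qin24b}, he
determined their effect on cluster monomials by means of scattering
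diagrams, and asked for a different approach. The purpose of this paper
is to give an elementary one.

\subsection*{Freezing cluster monomials}

Let $t_0$ be a skew-symmetrizable (quantum) seed with vertex set
$I=I_{\ufv}\sqcup I_{\fv}$ and upper cluster algebra $\cU(t_0)$. For
$F\subset I_{\ufv}$, let $\frz_Ft_0$ be the seed in which the vertices of
$F$ are declared frozen. A localized cluster monomial $z$ of $\cU(t_0)$
has an expansion
\begin{equation}\label{eq:pointed}
z=\sum_{n\in\N^{I_{\ufv}}}c_nx^{g+p^*n},\qquad c_0=1,
\end{equation}
where $p^*$ is multiplication by the $B$-matrix, $g$ is the extended
$g$-vector and $\sum c_ny^n$ is the $F$-polynomial. The freezing operator
$\frz_F$ keeps those terms for which $n_j=0$ for all $j\in F$. We prove the
following result, whose first assertion is \cite[Theorem 1.1]{Qin24b}.

\begin{Thm}[Theorem \ref{thm:main}]\label{thm:intro}
If $z$ is a localized (quantum) cluster monomial of $\cU(t_0)$, then
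$\frz_Fz$ is a localized (quantum) cluster monomial of $\cU(\frz_Ft_0)$.
Moreover, the localized cluster monomials of any one seed are sent to
those of a single seed.
\end{Thm}

We view $\frz_Fz$ as the initial form of $z$ for a suitable weight, and
follow the initial forms along a mutation sequence. If the two terms of an
exchange relation have different weights, one of them disappears and the
seed of the frozen algebra stays put. If their weights agree, we show that
the initial form of the relation is, up to a monomial factor, an exchange
relation of the frozen algebra. The reason is that a certain matrix and
one row of its inverse are both nonnegative. The two inequalities come
from one observation, applied in opposite directions: a Laurent monomial
with $x_k$ in its denominator does not stay Laurent after mutation at $k$.

\begin{Rem}
The proof in \cite{Qin24b} uses the existence and uniqueness of cluster
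scattering diagrams, the description of their reachable chambers, and the
identification of cluster monomials with theta functions \cite{GHKK18}.
It combines these with Muller's observation that chambers merge under
freezing \cite{Mul16}. The quantum case is then deduced from Tran's
comparison of Newton polytopes \cite{Tra11}. At the level of $g$-vectors,
the second assertion of Theorem \ref{thm:intro} is the enough $g$-pairs
property of Cao and Li \cite{CL20}, also obtained from Muller's
observation.

We use none of these results. Nor do we use positivity or the
sign-coherence of $c$-vectors. The expansion \eqref{eq:pointed}, known
from \cite{FZ07,DWZ10,Tra11,GHKK18}, comes out of our induction as
Corollary \ref{cor:pointed}. The results of \cite{Qin24b} on bases are not
considered here.
\end{Rem}

\begin{Rem}
Several ingredients have earlier sources. The divisibility behind Lemma
\ref{lem:string} is a standard step in the study of upper bounds
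\cite[Section 4]{BFZ05}\cite[Section 5]{BZ05}, and the grading in Corollary
\ref{cor:pointed} goes back to \cite[Proposition 6.1]{FZ07}. When
$F=I_{\ufv}$, our matrix $A$ is the extended $G$-matrix, that is, the map
$\psi_{t_0,t}$ of \cite{Qin19}, and identity \eqref{eq:duality} is a form
of the tropical duality of Nakanishi and Zelevinsky \cite{NZ12}. Cao and Li
\cite[Section 3]{CL20} compare two clusters by setting all principal
coefficients to $0$. Faces of Newton polytopes of $F$-polynomials are
studied through representations in \cite{Fei19}, and through a recursive
construction that avoids scattering diagrams in \cite{LP22,Pan23}.
Valuations given by weights also appear in the work \cite{Fei26} on Laurent
phenomenon algebras. We have not found the induction of Proposition
\ref{prop:main} in the literature.
\end{Rem}

\subsection*{Convention}

The base ring $\kk$ is $\Z[v^{\pm1}]$ in the quantum case. In the classical
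case it is $\Z$, and $v=1$. We write $M=\Z^I$ and $N=\Z^{I_{\ufv}}$, with
unit vectors $f_i$ and $e_k$ respectively, and $[a]_+=\max(a,0)$. The support
$\supp n$ of a vector is the set of indices of its nonzero coordinates.

\section{Preliminaries}

\subsection{Basics of cluster algebras}

The definitions below are those of \cite[Sections 3 and 4]{BZ05}, with the
notation and the sign of $\lambda$ taken from \cite{Qin24b}.

\subsubsection*{Seeds}

A seed $t$ has an integer matrix $\tB(t)=(b_{ik})_{i\in I,k\in I_{\ufv}}$,
viewed as a map $p_t^*:N\to M$, and a skew-symmetric $\Z$-valued form
$\lambda_t$ on $M$. They are compatible: for some positive integers $d_k$,
\begin{equation}\label{eq:compatible}
\lambda_t(m,p_t^*n)=\sum_{k\in I_{\ufv}}d_km_kn_k\qquad(m\in M,\ n\in N).
\end{equation}
In particular, $p_t^*$ is injective and $b_{kk}=0$. Every quantum seed comes
with such a form. We assume that classical seeds carry one too, and remove
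this assumption in the proof of Theorem \ref{thm:main}.

The seed also has Laurent monomials $x(t)^m$, $m\in M$. They form a
$\kk$-basis of a domain $\LP(t)$, whose product is
\begin{equation}\label{eq:product}
x(t)^m*x(t)^{m'}=v^{\lambda_t(m,m')}x(t)^{m+m'}.
\end{equation}
The \emph{exponents} of $\sum c_mx(t)^m$ are the vectors $m$ with $c_m\ne0$.
The cluster variables of $t$ are $x_i(t)=x(t)^{f_i}$. Its \emph{localized
cluster monomials} are the $x(t)^m$ with $m_k\ge0$ for all $k\in I_{\ufv}$.

\subsubsection*{Mutations}

For $k\in I_{\ufv}$ and a sign $\varepsilon$, let
$E_\varepsilon=E_\varepsilon(t,k)$ be the involution of $M$ that fixes $f_i$
for $i\neq k$ and sends $f_k$ to $-f_k+\sum_i[-\varepsilon b_{ik}]_+f_i$.
Thus $E_-f_k=E_+f_k+p_t^*e_k$. The mutated seed $t'=\mu_kt$ satisfies
\eqref{eq:compatible} with the same $d_k$. For either sign,
\begin{equation}\label{eq:matrix}
\lambda_{t'}(m,m')=\lambda_t(E_\varepsilon m,E_\varepsilon m'),\qquad
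\tB(t')=E_\varepsilon\tB(t)U_\varepsilon\ \text{ for some }U_\varepsilon\in GL(N).
\end{equation}
Its cluster variables are $x_i(t')=x_i(t)$ for $i\ne k$, and
$x_k(t')=x(t)^{E_+f_k}+x(t)^{E_-f_k}$. By \eqref{eq:product} and
\eqref{eq:matrix}, it follows that
\begin{equation}\label{eq:exchange}
x(t')^m=\begin{cases}
x(t)^m & \text{if }m_k=0,\\
x(t)^{E_+m}+x(t)^{E_+m+p_t^*e_k} & \text{if }m_k=1.
\end{cases}
\end{equation}

Fix an initial seed $t_0$, which we often omit from the notation. Let
$\Delta^+$ be the set of seeds obtained from it by mutations. All the rings
$\LP(t)$, $t\in\Delta^+$, lie in the (skew-)field of fractions $\cF$ of
$\LP(t_0)$. Their intersection is the upper cluster algebra $\cU(t_0)$.

\begin{Def}
A matrix $A\in GL(M)$ is \emph{admissible from $t$ to $s$} if
$A(p_t^*N)=p_s^*N$ and $\lambda_s(Am,Am')=\lambda_t(m,m')$ for all $m,m'\in M$.
\end{Def}

Composites and inverses of admissible matrices are admissible. By
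\eqref{eq:matrix}, both matrices $E_\pm(t,k)$ are admissible from $\mu_kt$ to
$t$.

\subsection{Cluster expansions}

Beyond the definitions, our argument needs only the following theorem.

\begin{Thm}[{Laurent phenomenon \cite[Theorem 3.1]{FZ02}\cite[Corollary 5.2]{BZ05}}]
Every localized (quantum) cluster monomial of every seed in $\Delta^+$ belongs
to $\cU(t_0)$.
\end{Thm}

\begin{Lem}\label{lem:string}
Let $z\in\LP(t)\cap\LP(\mu_kt)$, and let $m$ be an exponent of $z$ in $\LP(t)$
with $m_k<0$. Then $z$ has another exponent on the line $m+\Z p_t^*e_k$.
\end{Lem}

\begin{proof}
Put $x'=x_k(\mu_kt)$ and grade $\LP(t)$ by the $k$-th coordinate of exponents,
so that $x'$ has degree $-1$. As $z\in\LP(\mu_kt)$, we can write
$z=\sum_{r\in\Z}z_r*(x')^r$ with $z_r\in\LP(t)$ of degree $0$. Multiplying on
the right by a large power of $x'$ and comparing degrees, we see that
$z_r*(x')^r$ is the component of $z$ of degree $-r$. So the component of degree
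$m_k<0$ lies in $\LP(t)*x'$.

The two exponents of $x'$ differ by $p_t^*e_k$. Hence the part of $z$ on the
given line equals $u*x'$, where $u\ne0$ has its exponents on a parallel line.
The two extreme terms of this product do not cancel.
\end{proof}

\section{Freezing operators as initial forms}

\subsection{Definition}

Let $F\subset I_{\ufv}$ and $R=I_{\ufv}\setminus F$. The seed $\frz_Ft_0$ has the
same variables and form as $t_0$, but only the vertices in $R$ are unfrozen.
Let $\Delta_R^+\subset\Delta^+$ consist of the seeds reached from $t_0$ by
mutations in $R$. The localized cluster monomials of $\cU(\frz_Ft_0)$ are then
the elements
\[
x(s)^m,\qquad s\in\Delta_R^+,\quad m_l\ge0\ \text{ for all }l\in R.
\]

\begin{Def}[\cite{Qin24a,Qin24b}]
An element $z\in\LP(t_0)$ is \emph{pointed} if it has the form
\eqref{eq:pointed}. Its image under the \emph{freezing operator} is
$\frz_Fz=\sum_{\supp n\subset R}c_nx^{g+p^*n}$.
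\end{Def}

Choose any $\theta\in M$ with nonnegative coordinates and support $F$, and give
$x^m$ the weight $\lambda(\theta,m)$. For nonzero $z\in\LP(t_0)$, let $\nu(z)$ be
the least weight of its terms. The \emph{initial form} $\ini z$ is the sum of the
terms of this weight. By \eqref{eq:compatible}, $x^{p^*n}$ has weight
$\sum_{j\in F}d_j\theta_jn_j$. Therefore
\begin{equation}\label{eq:freeze}
\frz_Fz=\ini z\qquad\text{for every pointed }z.
\end{equation}

To extend $\nu$ and $\ini$ to $\cF\setminus\{0\}$, take a central indeterminate
$\tau$. The algebra embedding $x^m\mapsto\tau^{\lambda(\theta,m)}x^m$ of
$\LP(t_0)$ into the skew-field $\cF((\tau))$ extends to an embedding $\iota$ of
$\cF$. We define
\[
\iota(z)=\tau^{\nu(z)}\ini z+(\text{higher powers of }\tau),\qquad \ini z\ne0.
\]

\subsection{Properties}

Two rules follow at once from the definition.
\begin{itemize}
\item[(a)] We have $\ini(z*z')=\ini z*\ini z'$, $\nu(z*z')=\nu(z)+\nu(z')$ and
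$\nu(\ini z)=\nu(z)$. In particular, $\nu_t(m):=\nu(x(t)^m)$ is a linear function
of $m$ for each $t\in\Delta^+$.
\item[(b)] For nonzero $z=\sum c_mx(t)^m$, form the sum of the terms
$c_m\ini x(t)^m$ over those exponents of $z$ at which $\nu_t$ is least. If this
sum is nonzero, it equals $\ini z$.
\end{itemize}

\begin{Lem}\label{lem:homogeneous}
For $s\in\Delta_R^+$, $m\in M$ and $n\in N$, we have
\[
\ini x(s)^m=x(s)^m,\qquad \nu_s(p_s^*n)=\sum_{j\in F}d_j\theta_jn_j.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:compatible}, it is enough to show that
$\iota(x(s)^m)=\tau^{\lambda_s(\theta,m)}x(s)^m$. This holds for $t_0$. Suppose it
holds for $s$, and let $s'=\mu_ls$ with $l\in R$. Since $\theta_l=0$, the matrices
$E_\pm=E_\pm(s,l)$ fix $\theta$, so
$\lambda_s(\theta,E_\pm f_i)=\lambda_{s'}(\theta,f_i)$ for all $i$. This gives the
formula for the cluster variables of $s'$, and hence for all its Laurent
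monomials.
\end{proof}

The next lemma will supply both inequalities mentioned in the introduction.

\begin{Lem}\label{lem:key}
Let $t\in\Delta^+$ be such that the elements $\ini x(t)^m$, $m\in M$, are linearly
independent over $\kk$. Let $k\in I_{\ufv}$ satisfy $\nu_t(p_t^*e_k)=0$. If
$z\in\cU(t_0)$ and $\ini z=\ini x(t)^m$, then $m_k\ge0$.
\end{Lem}

\begin{proof}
Expand $z$ in $\LP(t)$. By (b) and linear independence, $m$ is the unique exponent
of $z$ at which $\nu_t$ is least. But $\nu_t$ is constant on $m+\Z p_t^*e_k$, so
Lemma \ref{lem:string} excludes $m_k<0$.
\end{proof}

\section{Freezing of cluster monomials}

\subsection{Initial forms under mutation}

\begin{Prop}\label{prop:main}
For every $t\in\Delta^+$, there are a seed $s\in\Delta_R^+$ and a matrix $A$,
admissible from $t$ to $s$, such that
\begin{equation}\label{eq:match}
\ini x(t)^m=x(s)^{Am}\qquad\text{for all }m\in M.
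\end{equation}
Moreover, for any such pair $(s,A)$,
\begin{equation}\label{eq:positive}
(Am)_l\ge0\quad\text{if }l\in R\text{ and }x(t)^m\text{ is a localized cluster monomial.}
\end{equation}
\end{Prop}

\begin{proof}
First, \eqref{eq:match} implies \eqref{eq:positive}. Indeed, by Lemma
\ref{lem:homogeneous}, Lemma \ref{lem:key} applies to the seed $s$ and the vertex
$l$, and we take $z=x(t)^m$.

We construct $(s,A)$ by induction on the number of mutations, starting from
$(t_0,\mathrm{Id})$. Suppose that $(s,A)$ works for $t$, and let $t'=\mu_kt$. We
need a pair $(s',A')$ for $t'$. If $A'$ is admissible, both sides of
\eqref{eq:match} obey the rule \eqref{eq:product} for $\lambda_{t'}$, so it
suffices to check \eqref{eq:match} on the vectors $f_i$.

\smallskip
\emph{Case 1: $\nu_t(p_t^*e_k)\ne0$.} Let $\varepsilon$ be the sign of this number,
and $E_\varepsilon=E_\varepsilon(t,k)$. Of the two exponents of $x_k(t')$ in
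$\LP(t)$, the one with smaller $\nu_t$ is $E_\varepsilon f_k$. So
$\ini x_k(t')=x(s)^{AE_\varepsilon f_k}$ by (b), and the pair $(s,AE_\varepsilon)$
works.

\smallskip
\emph{Case 2: $\nu_t(p_t^*e_k)=0$.} As $A$ maps $p_t^*N$ isomorphically onto
$p_s^*N$, we have $Ap_t^*e_k=p_s^*n$ for a primitive vector $n\in N$. By
\eqref{eq:compatible}, the equality $\lambda_t(m,p_t^*e_k)=\lambda_s(Am,p_s^*n)$
reads
\begin{equation}\label{eq:duality}
d_km_k=\sum_{l\in I_{\ufv}}d_ln_l\,(Am)_l\qquad\text{for all }m\in M.
\end{equation}

For each $l\in I_{\ufv}$, the cluster variable $x_l(s)$ has the same initial form
as $x(t)^{A^{-1}f_l}$. By \eqref{eq:match}, Lemma \ref{lem:key} applies to the seed
$t$ and the vertex $k$, and it gives $(A^{-1}f_l)_k\ge0$. Taking $m=A^{-1}f_l$ in
\eqref{eq:duality}, we get $n_l\ge0$. On the other hand, (a) and Lemma
\ref{lem:homogeneous} give
\[
0=\nu_t(p_t^*e_k)=\nu_s(p_s^*n)=\sum_{j\in F}d_j\theta_jn_j.
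\]
Hence $\supp n\subset R$.

Now take $m=f_i$ with $i\ne k$ in \eqref{eq:duality}. The left side is zero, and
every term on the right is nonnegative by \eqref{eq:positive}. So each row of $A$
indexed by $\supp n$ vanishes outside column $k$. Since $A\in GL(M)$, there is just
one such row, say row $l$, and its nonzero entry is $\pm1$. This entry is $1$ by
\eqref{eq:positive}, and $n=e_l$ because $n$ is primitive and nonnegative. We have
found $l\in R$ with
\begin{equation}\label{eq:wall}
Ap_t^*e_k=p_s^*e_l,\qquad (Am)_l=m_k\quad\text{for all }m\in M.
\end{equation}

Put $s'=\mu_ls$, $E=E_+(t,k)$, $E'=E_+(s,l)$ and $A'=(E')^{-1}AE$. Then $A'$ is
admissible from $t'$ to $s'$, and $(A'm)_l=m_k$ for all $m$. For $i\ne k$, we have
$A'f_i=Af_i$, and the first case of \eqref{eq:exchange} gives
$\ini x_i(t')=x(s)^{Af_i}=x(s')^{A'f_i}$. For $i=k$, rule (b), \eqref{eq:wall} and
the second case of \eqref{eq:exchange} give
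\[
\ini x_k(t')=x(s)^{AEf_k}+x(s)^{AEf_k+p_s^*e_l}=x(s')^{A'f_k},
\]
since $AEf_k=E'A'f_k$. Thus $(s',A')$ works.
\end{proof}

\begin{Eg}
Let $\kk=\Z$, $I=I_{\ufv}=\{1,2\}$, $b_{21}=-b_{12}=1$ and $\lambda(f_1,f_2)=1$. Take
$\theta=f_2$, so that $F=\{2\}$ and $\nu(x^m)=-m_1$. Mutating at $1,2,1$ in turn
produces
\[
x_3=\frac{1+x_2}{x_1},\qquad x_4=\frac{1+x_3}{x_2},\qquad x_5=\frac{1+x_4}{x_3}.
\]
Here $\nu(x_2)=0$, $\nu(x_3)=1$ and $\nu(x_4)=0$, so the three steps fall under
Cases 2, 1 and 2. The seed $s$ moves to $\mu_1t_0$, stays there, and returns to
$t_0$. The initial forms are $x_3$, $x_2^{-1}$ and $x_1x_2^{-1}$.
\end{Eg}

\subsection{Pointedness}

A reader who takes \eqref{eq:pointed} as part of the definition of $\frz_Fz$ may go
directly to Theorem \ref{thm:main}. We include its proof to show that no deeper
result is hidden in that definition.

\begin{Cor}\label{cor:pointed}
Every localized (quantum) cluster monomial $z$ of $\cU(t_0)$ is pointed.
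\end{Cor}

\begin{proof}
Grade $\LP(t_0)$ by $M/p^*N$. We claim that for each $t$ there is a matrix $G$,
admissible from $t$ to $t_0$, such that each $x_i(t)$ is homogeneous of degree
$Gf_i$. This is clear for $t_0$. If it holds for $t$, then $x_k(\mu_kt)*x_k(t)$ is a
combination of two monomials in the $x_i(t)$, and their degrees agree because
$Gp_t^*e_k\in p^*N$. As $\LP(t_0)$ is a domain containing $x_k(\mu_kt)$, this variable
is homogeneous of degree $GE_+(t,k)f_k$. So $GE_+(t,k)$ works for $\mu_kt$.

Thus $z=\sum_{n\in S}c_nx^{g+p^*n}$ for some $g\in M$ and a finite set $S\subset N$,
with all $c_n\ne0$. Apply Proposition \ref{prop:main} with $F=I_{\ufv}$, so that
$s=t_0$. It says that the function $n\mapsto\sum_kd_k\theta_kn_k$ has a unique minimum
point on $S$, and that $c_n=1$ at this point. This holds for all positive integers
$\theta_k$ and, by scaling, for all positive rationals.

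Choose $g$ so that the minimum point is $0$ when all $\theta_k=1$. Suppose some
$n\in S$ has a coordinate $n_k<0$. Increase this $\theta_k$ until the function first
vanishes at a nonzero point of $S$. This happens at a rational value, and the minimum
is then attained twice, a contradiction. Hence $S\subset\N^{I_{\ufv}}$ and $c_0=1$.
\end{proof}

\subsection{The freezing theorem}

\begin{Thm}\label{thm:main}
Let $t_0$ be a quantum seed, or a skew-symmetrizable classical seed whose $B$-matrix
has any rank, and let $F\subset I_{\ufv}$. For every $t\in\Delta^+$, there is a seed of
$\cU(\frz_Ft_0)$ such that $\frz_Fz$ is a localized (quantum) cluster monomial of that
seed whenever $z$ is one of $t$.
\end{Thm}

\begin{proof}
Suppose first that $t_0$ has a compatible form, as every quantum seed does. Take
$(s,A)$ from Proposition \ref{prop:main}, and let $z=x(t)^m$. By Corollary
\ref{cor:pointed}, \eqref{eq:freeze} and \eqref{eq:match},
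\[
\frz_Fz=\ini z=x(s)^{Am}.
\]
By \eqref{eq:positive}, this is a localized cluster monomial of $\frz_Fs$.

Now let $t_0$ be any classical seed, and choose positive integers $d_k$ with
$d_ib_{ik}=-d_kb_{ki}$ for $i,k\in I_{\ufv}$. Add principal coefficients, that is, a
frozen vertex $k'$ for each $k\in I_{\ufv}$, with $b_{k'l}=\delta_{kl}$. The enlarged
seed has the compatible form
\[
\lambda(f_i,f_j)=0,\qquad\lambda(f_i,f_{k'})=\delta_{ik}d_k,\qquad
\lambda(f_{l'},f_{k'})=d_lb_{lk},
\]
where $i,j\in I$ and $k,l\in I_{\ufv}$. Let $\pi$ set the new variables to $1$. It
respects the exchange relations, so it sends the cluster variables of the enlarged seed
pattern to the corresponding original ones. In particular $z=\pi(\hat z)$, where
$\hat z$ is the corresponding localized cluster monomial. The expansion
\eqref{eq:pointed} of $z$ is the termwise image of that of $\hat z$. (If $p^*$ is not
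injective, this is what specifies the $g$-vector and $F$-polynomial of $z$, in agreement
with \cite[Proposition 5.2 and Corollary 6.3]{FZ07}.) Hence
$\frz_Fz=\pi(\frz_F\hat z)$, and the assertion follows from the first case.
\end{proof}

\end{document}
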